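\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Vibrational modes of kinks in polynomial scalar field models and their decay in the $\varphi^8$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinks of $(1+1)$-dimensional scalar models whose self-interaction is a polynomial with only real zeros. We prove that, whatever the degree, such a kink has at most one vibrational mode. Its squared frequency is at least $3/4$ of the continuum threshold, with equality only in the $\vp^4$ model. In the model $(\vp^2-a^2)^2(\vp^2-b^2)^2$ the kink $(-a,a)$ has this mode exactly when $b/a$ exceeds a critical ratio lying between $\sqrt{14/3}$ and $\sqrt5$. We prove that the mode satisfies the Fermi golden rule at every such ratio, without exceptional values. Combined with known criteria, this shows that the kink is asymptotically stable for all $b/a\ge\sqrt5$, and asymptotically stable under odd perturbations whenever the mode exists.
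\end{abstract}

\section{Introduction}

Scalar models with polynomial potentials of high degree describe systems with several competing vacua, and their kinks have been studied for a long time~\cite{lohe,khare}. Much of the dynamics of a kink depends on its vibrational modes. They store energy in collisions, which is the usual explanation of escape windows~\cite{csw}, and they can lose this energy to radiation through nonlinear terms~\cite{mm}.

For the $\vp^8$ model with four vacua $\pm a$, $\pm b$, Gani, Lensky, Lizunova and Mrozovskaya~\cite{source} (see also~\cite{gll}) found numerically one vibrational mode of the kink $(-a,a)$ at $b/a=2+\sqrt3$, and related it to escape windows. The long-time fate of such a mode is governed by its coupling to the continuum at twice its frequency. The condition that this coupling is nonzero is called the Fermi golden rule~\cite{sw}. It was used in~\cite{kmm} to prove asymptotic stability of the $\vp^4$ kink under odd perturbations.

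General stability criteria are now available. That of~\cite{kmmv} covers kinks without vibrational modes, including $\vp^8$ kinks in certain parameter ranges. Kowalczyk and Martel~\cite{km} and Cuccagna and Maeda~\cite{cm} allowed such modes for odd perturbations. Chen, Li and Yang~\cite{cly} recently treated one mode without any symmetry. These results assume spectral conditions and the golden rule. For the $\vp^8$ model the assumptions were checked in~\cite{km} only for sufficiently large $b/a$, by perturbing the $\vp^4$ model and with no explicit bound. The examples in~\cite{cly} are likewise small deformations of the $\vp^4$ and sine-Gordon models.

Our work is not perturbative and uses no numerical solutions. We first bound the number and the frequency of vibrational modes for a class of potentials of arbitrary degree. We then follow the $\vp^8$ mode over all values of $b/a$, prove the golden rule on its whole range of existence, and deduce asymptotic stability.

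\section{Kinks of polynomial models and their excitation spectra}

We consider a real field obeying $\partial_t^2\vp-\partial_x^2\vp+V_\vp(\vp)=0$, with a smooth potential $V\ge0$. Subscripts $\vp$ denote derivatives with respect to the field, and primes denote $d/dx$. Take two adjacent vacua with $V_{\vp\vp}>0$. An affine change of the field and a rescaling of $t$ and $x$ put them at $\pm1$, with $1=V_{\vp\vp}(-1)\le V_{\vp\vp}(1)$. The kink $\vp(x)$ then solves
\begin{equation}
\vp'=W(\vp),\qquad W=\sqrt{2V}=\tfrac12(1-\vp^2)\,e^{h(\vp)},\qquad h(-1)=0\le h(1).
\end{equation}
The $\vp^4$ model is $h\equiv0$.

Small oscillations are governed by $L_0=-\partial_x^2+U$, where $U=V_{\vp\vp}=w^2+w'$ and $w=W_\vp$. The continuum starts at $\omega^2=1$. Vibrational modes are eigenfunctions with $0<\omega^2<1$, and a threshold resonance is a nonzero bounded solution at $\omega^2=1$. We use the standard Darboux factorization~\cite{dt}: with ${\cal A}=\partial_x-w$,
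\begin{equation}
L_0={\cal A}^\dagger{\cal A},\qquad L_1={\cal A}{\cal A}^\dagger=-\partial_x^2+P,\qquad P=w^2-w'=-W^2(\ln W)_{\vp\vp}.
\end{equation}
The map $Y\mapsto Z={\cal A}Y$ identifies the vibrational modes and resonances of $L_0$ with the bound states and resonances of $L_1$.

To compare different models, we take $\vp$ as the coordinate. For compactly supported $Z$ and $\chi=W^{1/2}Z$,
\begin{equation}
\int\left[Z'^2+(P-\omega^2)Z^2\right]dx=\int_{-1}^1(\chi_\vp^2+q\chi^2)\,d\vp,\qquad
q=\tfrac14\big((\ln W)_\vp\big)^2-\tfrac12(\ln W)_{\vp\vp}-\frac{\omega^2}{W^2}.
\label{form}
\end{equation}
The number of modes below $\omega^2\le1$ is the largest dimension of a space on which this form is negative. Suppose that two models have $q_1>q_2$ on $(-1,1)$ at a given $\omega^2$. Then the first has no more modes below $\omega^2$ than the second. If the first has a mode at $\omega^2$, the second has one strictly below it, since cut-offs of that mode serve as trial functions. Also, the existence of a mode is an open condition on the parameters of a model.

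\medskip\noindent{\bf Theorem 1.} {\it Let $h$ be concave and not identically zero. Then the kink has at most one vibrational mode. If the mode exists, its frequency satisfies $3/4<\omega_1^2<1$, and there is no threshold resonance.}

\medskip\noindent{\it Proof.} For the $\vp^4$ model $P=1-\frac12\,{\rm sech}^2(x/2)$. There is a single bound state, with $\omega^2=3/4$, and a resonance $\tanh(x/2)$. Let $q_0$ be the function $q$ of this model. Then
\[
(1-\vp^2)^2(q-q_0)=-\vp(1-\vp^2)h_\vp+\tfrac14(1-\vp^2)^2h_\vp^2-\tfrac12(1-\vp^2)^2h_{\vp\vp}+4\omega^2(1-e^{-2h}).
\]
We claim that this is positive for $\omega^2\ge3/4$. By concavity $h>0$ on $(-1,1)$, so the claim is clear where $\vp h_\vp\le0$. Elsewhere put $\tau=(1+|\vp|)|h_\vp|>0$. Concavity and $h(\pm1)\ge0$ give $h\ge\tau$. The first two terms equal
\[
-|\vp|(1-|\vp|)\tau+\tfrac14(1-|\vp|)^2\tau^2\ge-\min(\tau/4,1).
\]
The third is nonnegative, and the last is at least $3(1-e^{-2\tau})>\min(\tau/4,1)$. This proves the claim. Comparison at $\omega^2=1$ and at $\omega^2=3/4$ gives the count and the bound.

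Suppose that $L_1$ has both a bound state and a resonance. The resonance is orthogonal to the positive ground state, so it vanishes at some point $\vp_0$. Let $\vp_0\ge0$; the other case is the same. Restrict the resonance to $\vp>\vp_0$ and cut it off on a growing scale in $x$. The form (\ref{form}) at $\omega^2=1$ tends to zero on these functions, so the $\vp^4$ form becomes negative on them. This is impossible, because the $\vp^4$ threshold solution $\tanh(x/2)$ is positive for $\vp>0$. $\square$

\medskip
If $V$ is a polynomial with only real zeros, then $h={\rm const}+\frac12\sum_j n_j\ln|\vp-\vp_j|$, where $\vp_j$ are the other zeros and $n_j$ their multiplicities. This function is concave. If instead one of the two vacua is massless, the continuum starts at zero and there is no vibrational mode. Hence {\it every kink of every polynomial model with only real zeros has at most one vibrational mode}, and only the $\vp^4$ kink attains the ratio $3/4$. Complex zeros cannot be allowed in general: the sextic Christ--Lee kink can have arbitrarily many modes~\cite{cl,heun}.

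\section{The kinks of the $\vp^8$ model and their vibrational modes}

We now turn to
\begin{equation}
V(\vp)=(\vp^2-a^2)^2(\vp^2-b^2)^2,\qquad r=b/a>1,\qquad k=1/r^2 .
\end{equation}
We call the kink $(-a,a)$ central, and the kinks $(a,b)$ and $(-b,-a)$ outer.

\medskip\noindent{\bf Theorem 2.} {\it There are numbers $r_c$ and $r_o$, with $\sqrt{14/3}\le r_c<\sqrt5$ and $1<r_o\le\sqrt5$, such that the following holds. The central kink has one vibrational mode for $r>r_c$ and none for $r\le r_c$, and the ratio of its frequency to the threshold decreases strictly with $r$. Each outer kink has one vibrational mode for $r<r_o$ and none for $r\ge r_o$.}

\medskip
The proof follows a lemma, which is also the basis of the later sections. For the central kink, in the units of section~2, $W=(1-\vp^2)(1-k\vp^2)/(2-2k)$ and we take $\vp(0)=0$. Introduce
\[
u=\frac{1-\vp^2}{1-k\vp^2}\in(0,1],\qquad \Delta=1-ku,\qquad p=\frac{1+ku}{\Delta},\qquad \theta=u\frac{d}{du}.
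\]
Then $u'=-\vp u$, and
\begin{equation}
1-\vp^2=\frac{(1-k)u}{\Delta},\qquad W=\frac{(1-k)u}{2\Delta^2},\qquad w=-\vp p .
\end{equation}
On functions of $u$ we have $\partial_x=-\vp\theta$ and $\partial_x^2=\vp^2\theta^2-W\theta$. It follows that
\begin{equation}
P=1-\delta,\qquad \delta=\frac{cu}{\Delta^2}+\frac{\kappa u^3}{\Delta^3},\qquad c=\frac{1-5k}2,\qquad \kappa=k^2(1-k).
\label{delta}
\end{equation}
The spectral problem is of Heun type, as it is for the Christ--Lee kink~\cite{heun}. Direct substitution gives
\begin{equation}
(\omega^2-L_1)(u^\nu\Delta^2)=A_\nu u^\nu-B_\nu u^{\nu+1}+C_\nu u^{\nu+2},
\label{three}
\end{equation}
where
\begin{align*}
A_\nu&=\nu^2-1+\omega^2,\qquad C_\nu=k\left[(\nu+1)(\nu+3)+k\omega^2\right],\\
B_\nu&=(1+k)\nu^2+\tfrac12(1+7k)\nu-c+2k\omega^2 .
\end{align*}
If there is a mode, we write $\omega_1^2=1-\alpha^2$, so that $0<\alpha<1/2$ by Theorem~1. The bound state $Z$ of $L_1$ is then even and can be taken positive.

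\medskip\noindent{\bf Lemma 1.} {\it Let $k\le3/14$ and suppose that the mode exists. Then $Z=u^\alpha\sum_{n\ge0}Z_nu^n$ with $Z_0=1$, the series converges for $|u|<1/k$, and all $Z_n\ge0$. Moreover,}
\begin{equation}
Z_1=\frac{(1-k)\alpha}{2}-\frac{c}{1+2\alpha},\qquad
\mu:=\frac{\theta Z}{Z}\Big|_{u=1}=\frac{2(c+k^2)}{1-k}-2(1-k)\alpha^2 .
\label{Z1}
\end{equation}

\noindent{\it Proof.} The finite singular points of the equation are $u=0,1,1/k$. Since $Z$ decays, $u^{-\alpha}Z$ is analytic at $u=0$. Since $Z$ is even in $x$, it is analytic at $u=1$. This gives the convergence. The formula for $\mu$ is the equation evaluated at $u=1$.

Write $Z=u^\alpha\Delta^2\sum j_n(ku)^n$, with $j_0=1$ and $j_{-1}=0$, and put $\nu=\alpha+n$, $N=\nu(\nu+2)$. By (\ref{three}),
\[
k(N+\omega_1^2)j_{n+1}-B_\nu j_n+(N+k\omega_1^2)j_{n-1}=0 .
\]
This sequence cannot terminate. By Poincar\'e's theorem~\cite{gautschi}, $j_{n+1}/j_n$ tends to one of the limiting characteristic roots $1$ and $1/k$, and the radius of convergence selects $1$. Set
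\[
y_n=1-\frac{j_{n-1}}{j_n},\qquad \hat y_n=\frac{y_{n+1}}{1-y_{n+1}},\qquad y_n^*=\frac{3(\nu+\beta)}{2N},\qquad \beta=\frac{2c}{3(1-k)}\in\left[-\tfrac1{33},\tfrac13\right].
\]
The recurrence says that $y_n$ is a convex combination of $\hat y_n$ and $y_n^*$:
\begin{equation}
(N+k\omega_1^2)\,y_n=k(N+\omega_1^2)\,\hat y_n+(1-k)N\,y_n^* .
\label{convex}
\end{equation}

For $n\ge1$ let $I_n=[y_n^*,2/(\nu+2)]$. We show that $y_{n+1}\in I_{n+1}$ implies $y_n\in I_n$. First, $\hat y_n\le2/(\nu+1)$, so the right side of (\ref{convex}) is at most $2\nu-\frac12(1-k)(\nu-1)\le2\nu$. This gives the upper bound. Second,
\[
\frac1{y^*_{n+1}}-\frac1{y^*_n}=\frac23\left[1+\frac{\beta(2-\beta)}{(\nu+\beta)(\nu+1+\beta)}\right]<1 .
\]
Hence $\hat y_n\ge y_n^*$, and (\ref{convex}) gives $y_n^*\le y_n\le\hat y_n$.

As $n\to\infty$, both $y_n$ and $I_n$ tend to zero, and the derivative of the map $y_{n+1}\mapsto y_n$ there tends to $k<1$. Thus, for large $n$, ${\rm dist}(y_n,I_n)$ is at most a fixed fraction of ${\rm dist}(y_{n+1},I_{n+1})$. These distances tend to zero, so they vanish. Downward induction gives $y_n\in I_n$ for all $n\ge1$. Consequently $j_n>0$, and
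\[
Z_{n+1}=k^{n+1}j_n(\hat y_n-y_n)\ge0\qquad(n\ge1).
\]
At $n=0$ we have $y_0=1$ and $Z_1=k(\hat y_0-1)$, and (\ref{convex}) becomes the formula for $Z_1$. If $Z_1<0$, that formula gives $3\beta>\alpha^2+\alpha$, which is equivalent to $y_1^*>1/2$. Then $\hat y_0>1$ and $Z_1>0$, a contradiction. $\square$

\medskip
Positivity of the coefficients implies
\begin{equation}
\alpha\le\theta Z/Z\le\mu\quad(0<u\le1),\qquad \mu\ge1-1/Z|_{u=1}\ge Z_1/(1+Z_1).
\label{mu}
\end{equation}

\noindent{\it Proof of Theorem 2.} When a parameter changes $h$ at the rate $\dot h$,
\[
\dot q=\tfrac12(\ln W)_\vp\dot h_\vp-\tfrac12\dot h_{\vp\vp}+2\omega^2\dot h/W^2 .
\]
For the central kink, $\partial_kh=u/(1-k)$ is positive, even and concave in $\vp$, and $\ln W$ is even and concave. Hence $\partial_kq>0$. By comparison and Theorem~1, there is exactly one mode on an open interval $0<k<k_c$, none elsewhere, and $\omega_1$ increases strictly with $k$. For $k\le1/5$ we have $\delta>0$, and a purely attractive well in one dimension binds. So $k_c>1/5$. If a mode existed at $k=3/14$, equation (\ref{Z1}) would give $Z_1\ge1/28$ and $\mu\le2/77$, whereas (\ref{mu}) would give $\mu\ge1/29$. So $k_c\le3/14$.

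Formula (\ref{delta}) is an algebraic identity in $\vp$, so it also holds along the outer kink $1<\vp<r$, where $u<0$. For $k\le1/5$ it gives $P>1$, and there is no mode. For $r\le\sqrt5$ we bring the outer kink to the normal form of section~2:
\[
e^h=\Big(1+\frac{r-1}{4}(1+\vp)\Big)\Big(1+\frac{r-1}{2r+2}(1+\vp)\Big)\le r .
\]
Here $h_\vp>0$, and $\dot h=\partial_rh$ is increasing and concave with $\dot h(-1)=0$. Hence $\dot h\ge(1+\vp)\dot h_\vp$, and at $\omega^2=1$
\[
\partial_rq\ge\dot h_\vp\,\frac{8/r^2-\vp(1-\vp)}{(1-\vp)(1-\vp^2)}>0 .
\]
The limit $r\to1$ is the $\vp^4$ model, which has a mode. The claim follows by comparison. $\square$

\medskip
The inequalities $Z_1\ge0$ and $\alpha\le\mu$ also enclose the frequency:
\begin{equation}
\alpha^2+\frac\alpha2\ge\frac{c}{1-k},\qquad \alpha+2(1-k)\alpha^2\le\frac{2(c+k^2)}{1-k}.
\label{encl}
\end{equation}
For the parameters of~\cite{source}, $k=7-4\sqrt3$, the threshold is $24-12\sqrt3$ in the original units, and (\ref{encl}) gives $0.3885<\alpha<0.4019$. The squared frequency therefore lies between $2.696$ and $2.731$, in agreement with the value $2.70491$ found there.

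\section{Radiation from the vibrational mode in the $\vp^8$ model}

Let $r>r_c$, so that $k<3/14$. The second harmonic has $4\omega_1^2\in(3,4)$ and lies in the continuum. Let $G$ be the even solution of $L_1G=4\omega_1^2G$ with $G(0)=1$, and put
\[
\xi^2=4\omega_1^2-1,\qquad Y={\cal A}^\dagger Z/\omega_1^2,\qquad g={\cal A}^\dagger G/(4\omega_1^2).
\]
Then $Y$ is the vibrational mode and $g$ is an odd bounded solution of $L_0g=4\omega_1^2g$. Their coupling is
\[
\Gamma=\int_0^\infty V_{\vp\vp\vp}\,Y^2g\,dx ,
\]
which is half of the integral over the line.

\medskip\noindent{\bf Theorem 3.} {\it For every $r>r_c$ we have $\Gamma<0$. In particular, the Fermi golden rule holds.}

\medskip
The integral oscillates, and for the sine-Gordon threshold state, where $P$ is constant, its analogue vanishes~\cite{llss}. We therefore first rewrite $\Gamma$ so that the small factor $\delta$ is explicit, and then expand it in positive terms.

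\subsection{A formula for the coupling}

Write $\av f=\int_0^\infty fG\,dx$, $D=4\omega_1^2-L_1$ and $F=1/W$. Note that $F'=-wF$, $F''=PF$ and $(Fg)'=FG$.

Some intermediate integrands grow at infinity. Each of them is a combination of $e^{(1-2\alpha\pm i\xi)x}$ plus an exponentially decaying remainder. We assign to $\int_0^\infty e^{\sigma x}dx$ the value $-1/\sigma$. This convention agrees with the ordinary integral for integrable functions, and gives zero for the derivative of any odd function of the same type. The integrations by parts below therefore have no boundary terms, and $\av{Df}=0$ for the even functions $f$ that occur.

Let ${\cal E}=Y'^2-(U-\omega_1^2)Y^2$. Since ${\cal E}'=-U'Y^2$ and $V_{\vp\vp\vp}=FU'$, we have $\Gamma=\av{F{\cal E}}$. Next,
\[
D(FY^2)=2F\left[Y'^2-2wYY'+(U+\omega_1^2)Y^2\right].
\]
Adding half of this to $F{\cal E}$, and using $Y'=Z+wY$ and $\omega_1^2Y=-Z'-wZ$, we obtain
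\[
\Gamma=\frac{2}{\omega_1^2}\av{\omega_1^2X_0-X_1+X_2},\qquad X_0=FZ^2,\quad X_1=F'ZZ',\quad X_2=FZ'^2 .
\]
With $Q=P-\omega_1^2$, the equation $Z''=QZ$ gives
\begin{align*}
DX_0&=2(P+\omega_1^2)X_0+4X_1+2X_2,\\
DX_1&=2PQX_0+4PX_1+2PX_2+P'(FZZ'+F'Z^2),\\
DX_2&=2Q^2X_0+4QX_1+2(P+\omega_1^2)X_2+2P'FZZ' .
\end{align*}
Substituting $P=1-\delta$, we find
\begin{align*}
D\left[(1+\omega_1^2)X_0-4X_1+3X_2\right]&=8\omega_1^2(\omega_1^2X_0-X_1+X_2)+2R,\\
R&=(2\delta F'Z^2-\delta FZZ')'+\delta FZ'(2Z'+wZ).
\end{align*}
Hence $\Gamma=-\av R/(2\omega_1^4)$. In terms of $u$, this reads
\begin{equation}
\Gamma=-\frac{\Lambda(c+\kappa u^2/\Delta)}{(1-k)\omega_1^4},\qquad \Lambda(S)=\av{(\vp H_1)'+\vp^2H_2},
\label{Gamma}
\end{equation}
where
\[
H_1=S(2pZ^2+Z\,\theta Z),\qquad H_2=S\,\theta Z\,(2\theta Z+pZ).
\]
The functional $\Lambda$ is linear in $S$, and all integrals from now on converge absolutely.

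Write $f\succeq0$ if the series of $f$ in powers of $u$ has nonnegative coefficients, and let $\theta^{-1}u^\nu=u^\nu/\nu$. All our series have radius of convergence at least $1/k$, so they can be integrated termwise. Since $(\vp f)'=Wf-\vp^2\theta f$,
\begin{equation}
\Lambda(S)=\av{(\vp T)'}+\av{W\theta^{-1}H_2},\qquad T=H_1-\theta^{-1}H_2 .
\label{split}
\end{equation}
Here
\[
\theta T=\theta S\,(2pZ^2+Z\theta Z)+S\left[2Z^2\theta p+3pZ\theta Z+Z\theta^2Z-(\theta Z)^2\right],
\]
and
\[
Z\theta^2Z-(\theta Z)^2=\tfrac12\sum_{i,j}(i-j)^2Z_iZ_j\,u^{2\alpha+i+j}.
\]
By Lemma~1, if $S\succeq0$, then
\begin{equation}
H_2\succeq0,\qquad \theta T\succeq\left[2\theta(Sp)+3\alpha Sp\right]u^{2\alpha}.
\label{T}
\end{equation}

\subsection{Moments of the radiation wave}

Let $\ell_\nu=\av{u^\nu}$ and $t_\nu=\ell_\nu/\ell_{\nu+1}$. From now on $A_\nu,B_\nu,C_\nu$ are taken at $\omega^2=4\omega_1^2\in(3,4)$. Equation (\ref{three}) gives $A_\nu\ell_\nu-B_\nu\ell_{\nu+1}+C_\nu\ell_{\nu+2}=0$ for $\nu>0$, that is,
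\begin{equation}
A_\nu(1-t_\nu)=C_\nu\Big(\frac1{t_{\nu+1}}-1\Big)+E_\nu,\qquad E_\nu=(1-k)^2\omega^2-\tfrac12(1-k)(\nu+1).
\label{t}
\end{equation}
The function $u(x)$ has its only maximum at $x=0$, where $u=G=1$. By Laplace's method, $\ell_\nu>\ell_{\nu+1}>0$ for large $\nu$, and $t_\nu\to1$. This starts each of the downward inductions below.

\medskip\noindent{\bf Lemma 2.} {\it $\ell_\nu>0$ for all $\nu\ge1$.}

\medskip\noindent{\it Proof.} We show that $t_\nu\ge\nu^2/(\nu^2+3)$ for $\nu\ge2$. Assume this at $\nu+1$, so that $1/t_{\nu+1}-1\le3/(\nu+1)^2$. Then
\[
A_\nu(1-t_\nu)\le5k+\tfrac43k^2+4(1-k)^2-\tfrac32(1-k)=\tfrac52-\tfrac32k+\tfrac{16}3k^2\le\tfrac52 .
\]
As $A_\nu\ge\nu^2+2$, it follows that $1-t_\nu\le3/(\nu^2+3)$. For $1\le\nu<2$ we use the same bound on $t_{\nu+1}$, together with $A_\nu\ge\omega^2$:
\[
A_\nu t_\nu\ge\omega^2\left(2k-\tfrac74k^2\right)+1-7k\ge1-k-\tfrac{21}4k^2>0 .\qquad\square
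\]

We also need $m_\nu=\av{(\vp u^\nu)'}$. Using $(u^\nu)'=-\nu\vp u^\nu$ and the equation for $G$, or differentiating directly, we get two expressions:
\begin{equation}
m_\nu=\frac{\xi^2\ell_\nu+\av{\delta u^\nu}}{\nu}=\av{Wu^\nu}+\nu\av{(1-\vp^2)u^\nu}-\nu\ell_\nu .
\label{m}
\end{equation}

\subsection{Proof of Theorem 3 for $k\le1/5$}

Here $c\ge0$, so $\delta\succeq0$ and $S=c+\kappa u^2/\Delta\succeq0$. We have $m_\nu>0$ for every $\nu>0$. This follows from Lemma~2 and the first expression in (\ref{m}) if $\ell_\nu\ge0$, and from the second if $\ell_\nu<0$. By (\ref{T}), $T\succeq0$ and $T\ne0$. So the first term of (\ref{split}) is positive. The second is nonnegative by Lemma~2, because it contains only powers of $u$ above $1$. Thus $\Gamma<0$.

\subsection{Proof of Theorem 3 for $1/5<k<k_c$}

Now $c=-\eta\kappa$ with $0<\eta<1$, since $|c|-\kappa$ increases with $k$ and is negative at $k=3/14$. We must show that $\Lambda(u^2/\Delta)>\eta\Lambda(1)$. The decimals below are rounded bounds on elementary expressions, valid for $1/5\le k\le3/14$.

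Equations (\ref{Z1}) and (\ref{mu}) give $\alpha\le\mu\le0.1$ and $\mu\le2k^2[(1-k)^{-1}-\eta]$. Hence
\begin{equation}
\xi^2\ge2.96,\qquad Z^2|_{u=1}\le(1-\mu)^{-2}\le1+2.35\mu,\qquad \eta\mu\le\frac{k^2}{2(1-k)^2}<0.038 .
\label{small}
\end{equation}
Put $M_j=\ell_{2\alpha+j}$ and $M=\sup_{j\ge4}M_j$. We first compare these moments.

If $0<t_{\nu+1}\le1.1$, equation (\ref{t}) gives
\[
A_\nu(t_\nu-1)\le C_\nu/11-E_\nu\le0.02\nu^2+0.48\nu-1.96 .
\]
The right side is always below $A_\nu/10$, and it is negative for $\nu\le3.2$. By induction $t_\nu\le1.1$ throughout, and $M_0\le M_1\le\dots\le M_4\le M$. Since $B_{2\alpha}>0$, we also have $M_0\ge-C_{2\alpha}M/A_{2\alpha}\ge-0.35M$.

For $\nu\ge6$ we have $E_\nu\le0$, hence $t_\nu\ge1$. For $j=5,4,3,2$ and $\nu=2\alpha+j$ we use
\[
C_\nu\le A_\nu/2,\qquad A_\nu\ge j^2+2.96,\qquad E_\nu\le0.4\,(5.4-j).
\]
Equation (\ref{t}) then gives successively $t_\nu\ge0.994,\ 0.967,\ 0.902,\ 0.75$. Therefore
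\[
M_4\ge0.96M,\qquad M_3\ge0.86M,\qquad M_2\ge0.65M,
\]
and $M_j\ge0.65\sup_{i>j}M_i$ for every $j\ge2$.

We now bound $\Lambda(u^2/\Delta)$ from below. The coefficients of the negative part $|c|u/\Delta^2$ of $\delta$ sum to at most $7/121$. So (\ref{m}) gives $m_{2\alpha+j}\ge2.87M_j/(j+0.2)$ for $j\ge2$. For $S=u^2/\Delta$ we have $Sp=\sum_{j\ge2}(2j-3)k^{j-2}u^j$. The series $T$ starts at $u^{2\alpha+2}$, and by (\ref{T}) its coefficient of $u^{2\alpha+j}$ is at least $1.95(2j-3)k^{j-2}$. Keeping three terms in (\ref{split}),
\begin{equation}
\Lambda(u^2/\Delta)\ge1.95\cdot2.87\left(\frac{0.65}{2.2}+\frac{0.6\cdot0.86}{3.2}+\frac{0.2\cdot0.96}{4.2}\right)M>2.8M .
\label{lower}
\end{equation}

For $S=1$ we carry out the differentiation in (\ref{Gamma}):
\begin{align*}
\Lambda(1)&=\av{(\delta-2w'-\alpha^2)Z^2}-\av{\vp^2\,\theta Z\,(3pZ-\theta Z)},\\
\delta-2w'&=\frac{3cu}{\Delta^2}+\frac{6k(1-k)u^2+\kappa u^3}{\Delta^3}.
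\end{align*}
The term with $c$ contributes negatively and can be dropped. The coefficients of the remaining fraction sum to $(6k+k^2)/(1-k)^2<2.16$. The series $1-\vp^2$ has positive coefficients with sum $1$, so $|\av{\vp^2u^{2\alpha+j}}|\le1.35M$ for all $j\ge0$. Finally, $p|_{u=1}\le17/11$. With (\ref{small}) we get
\[
\Lambda(1)\le Z^2|_{u=1}\left[2.16+0.35\alpha^2+1.35\mu\left(\tfrac{51}{11}+\mu\right)\right]M\le(2.16+13.1\mu)M .
\]
Hence $\eta\Lambda(1)\le(2.16+13.1\cdot0.038)M<2.7M$. Together with (\ref{lower}), this proves Theorem~3. $\square$

\section{Relaxation of an excited $\vp^8$ kink}

A second Darboux transformation removes the vibrational mode and leaves the potential $P_2=P-2(\ln Z)''$. We use two known criteria. Both concern a smooth $V\ge0$ with nondegenerate vacua, and we state them for an even $V$ whose kink has exactly one vibrational mode, with $1/2<\omega_1<1$ and $\Gamma\ne0$.

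\begin{itemize}
\item[(a)] \cite[Theorem 1.1]{cly}. Suppose that $xP_2'\le0$ and $P_2'\not\equiv0$. Take the kink boosted to any velocity $v_0\in(-1,1)$, and any sufficiently small perturbation in $H^1\times L^2$. Then there are $v_\pm\in(-1,1)$ and a $C^1$ function $X(t)$, with $\dot X\to v_\pm$ as $t\to\pm\infty$, such that the solution recentred at $X(t)$ converges to the kink of velocity $v_\pm$, in $H^1\times L^2$ on every bounded interval.

\item[(b)] \cite[Theorem 1]{km}. Suppose that, for some $\gamma>0$, the operators $-(1-\gamma)\partial_x^2\pm\frac12xP_2'$ have at most one negative eigenvalue. (Only one sign is needed there; we check both.) Then every solution starting from a sufficiently small odd perturbation of the static kink in $H^1\times L^2$ converges to that kink as $t\to\pm\infty$, in $H^1\times L^2$ on every bounded interval.
\end{itemize}

\noindent{\bf Theorem 4.} {\it The central $\vp^8$ kink is asymptotically stable in the sense of {\rm(a)} for every $b/a\ge\sqrt5$. It is asymptotically stable in the sense of {\rm(b)} for $r_c<b/a<\sqrt5$.}

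\medskip\noindent{\it Proof.} By Theorems 1--3, only the conditions on the even function $P_2$ remain. Let $x>0$ and $\rho=-Z'/Z$, so that $0\le\rho\le\mu\vp$ by (\ref{mu}). From $\rho'=\rho^2-\alpha^2+\delta$ we get $(Z^2\rho')'=Z^2\delta'$, and therefore
\begin{equation}
P_2'=4\rho\rho'-\vp\,\theta\delta,\qquad \rho'=Z^{-2}\theta^{-1}(Z^2\theta\delta).
\label{P2}
\end{equation}

Let $k\le1/5$. The series $Z^2\theta\delta$ has nonnegative coefficients and exponents at least $1+2\alpha$, so $\rho'\le\theta\delta/(1+2\alpha)$. Thus $P_2'<0$, provided that $\mu<(1+2\alpha)/4$. To check this, let $\alpha_0\in[0,1/2)$ solve $2\alpha_0^2+\alpha_0=2c/(1-k)$. Then $\alpha\ge\alpha_0$ by (\ref{encl}). The expression (\ref{Z1}) for $\mu$ decreases with $\alpha$, so it is enough to take $\alpha=\alpha_0$. Since $(1-2\alpha_0)(1+\alpha_0)=4k/(1-k)$, the required inequality becomes
\[
2(1-k)\alpha_0^2+2k<1/(1+\alpha_0).
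\]
As $2\alpha_0^2\le\alpha_0$, the left side is at most $c+2k<1/2$, while the right side exceeds $2/3$. So (a) applies.

Let $1/5<k<k_c$, and write $\delta=\delta_+-\delta_-$ with $\delta_+=\kappa u^3/\Delta^3$ and $\delta_-=|c|u/\Delta^2$. Equation (\ref{P2}) gives $-\theta\delta_-\le\rho'\le\theta\delta_+$. Since $4\mu<1$,
\[
|P_2'|\le\vp\,\theta(\delta_++\delta_-)=-(\delta_++\delta_-)' .
\]
Moreover, $\delta_++\delta_-\le2(k^2+|c|)\vp'/(1-k)<0.21\,\vp'$, and
\[
\int_0^\infty x\vp'\,dx=\int_0^1\frac{1-\vp}{W}\,d\vp\le2\ln2 .
\]
It follows that $\frac12\int_0^\infty x^2|P_2'|\,dx<0.3$. An odd function satisfies $f(x)^2\le x\int_0^\infty f'^2dx$. Hence both operators in (b), with $\gamma=1/2$, are nonnegative on odd functions. A second eigenfunction would be odd, so each has at most one negative eigenvalue. $\square$

\medskip
The value $\sqrt5$ is the exact limit of criterion (a). Indeed, $P_2-1=cu(1-2\alpha)/(1+2\alpha)+O(u^2)$, so $P_2$ increases at large $x$ when $c<0$.

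\section{Conclusion}

We have shown that a kink in a polynomial model with only real zeros has at most one vibrational mode, and that the $\vp^4$ model has the lowest possible frequency relative to the threshold. The mode of the central $\vp^8$ kink, found numerically in~\cite{source} at one value of $b/a$, exists precisely for $b/a>r_c$ and is coupled to radiation on all of this range. For $b/a\ge\sqrt5$, which includes the value studied in~\cite{source}, any small excitation of the kink dies out in its vicinity.

Our results concern a single kink, and we prove nothing about the critical velocity or the positions of the escape windows. Two stability questions are also not settled here: general perturbations of the central kink for $r_c<b/a<\sqrt5$, and the decay of the mode of the outer kinks for $b/a<r_o$. The first requires a criterion that tolerates a slightly non-monotone $P_2$, since the spectrum and the golden rule are established above for that range.

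\end{document}
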